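\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[hcentering,height=9in,width=6in]{geometry}
\usepackage{hyperref}

\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Scott}[1]{\llbracket{#1}\rrbracket}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\title[Completeness of Local Inference]{Completeness of Local Inference for\\ Possibilistic, Probabilistic and Quantum Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kishida's inchworm logic describes what follows from constraints that are imposed one context at a time.
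It was known to be complete for no-signalling models in regular categories when the underlying theory satisfies a finiteness condition.
We remove this condition and show that models in $\Sets$ suffice, for every regular, coherent or classical theory and every complex of contexts.
We then pass to models with probabilities.
For countable regular theories without equality, the logic is complete for probabilistic no-signalling models on every countable complex.
It is even complete for quantum models on every countable triangle-free graph, and so in two-party Bell scenarios.
We also show that finite or discrete outcomes suffice exactly when the complex is acyclic, and that probabilistic completeness fails once disjunction or true equality is admitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantum measurements can produce data that agree wherever two contexts overlap and yet have no joint explanation.
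The sheaf-theoretic approach \cite{AB11,ABKLM15} takes this as the definition of contextuality.
Ordinary logic is unsound for such data, because it freely combines premises from incompatible contexts.
Kishida \cite{kis16} therefore introduced \emph{inchworm logic}, in which each step of an inference has to fit inside one context.

His completeness theorem \cite[Theorem 25]{kis16} says that the inchworm logic of a regular theory proves everything that holds in all its no-signalling models, in all regular categories, provided that
\begin{itemize}
\item[(F)] in each context, every set of formulas is entailed by one of its finite subsets.
\end{itemize}
This is a strong assumption: it already fails for the empty theory with one unary predicate and one unary function.
Without (F), completeness was obtained only by replacing presheaves of outcomes with families of filters \cite[Lemma 30]{kis16}.
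Later work on inference under local consistency has axiomatized particular kinds of dependency over finite weighted relations \cite{BHKPV25,HIV26}.
There both finiteness and weights can validate extra rules.
Indeed, a no-signalling presheaf need not be the support of any probabilistic model \cite{abr13}, let alone a quantum one.

This paper makes three improvements.
We drop (F), and replace arbitrary regular categories by $\Sets$ (Theorem~\ref{thm:sets}).
For countable regular theories without equality, we obtain countermodels that carry no-signalling \emph{probabilities}.
And when the contexts form a triangle-free graph, we realize these probabilities by \emph{quantum} measurements (both in Theorem~\ref{thm:main}).
Thus, in a two-party Bell scenario, quantum mechanics validates no inference in this vocabulary beyond those validated by no-signalling alone.

The method builds on the fact that local consistency implies global consistency exactly on acyclic complexes \cite{vor62,BFMY83,AK20}; for a quantum counterpart see \cite{XC19}.
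Replacing a structure by a cover that looks acyclic is a standard technique for guarded logics, and finite covers that are acyclic at small scales were constructed in \cite{ott12,BGO14}.
Our theorem for $\Sets$ applies that idea to the inchworm.
The further ingredient here is a construction of such covers that respects probabilities and, on triangle-free graphs, quantum realizability.

Section~\ref{sec:model} gives this construction.
Section~\ref{sec:logic} recalls inchworm logic and translates it into ordinary logic over the cover.
Section~\ref{sec:semantics} derives the completeness theorems and shows why their restrictions are there.
Proofs are in the appendix.

\section{Contextual Models}\label{sec:model}

We first fix the kinds of model under discussion.
We then build, from small models that each obstruct one cycle, a model that obstructs all cycles at once.

\subsection{Bundles and Empirical Models}

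Throughout, $\C$ is a simplicial complex on a set $X$ of variables, i.e.\ a downward closed family of finite subsets of $X$ containing $\varnothing$ and all singletons.
Its simplices are the \emph{contexts}.
A \emph{graph} is a complex whose simplices have at most two vertices.
E.g., a two-party Bell scenario is a complete bipartite graph, with Alice's measurements $a_i$ on one side and Bob's $b_j$ on the other.

A \emph{bundle} over $\C$ is a complex $E$ with a simplicial map $\pi : E \to \C$ that is injective on each simplex.
Write $|E|$ for its set of vertices, $E_x$ for the vertices over $x$, and $E_U \subseteq \prod_{x \in U} E_x$ for the simplices over $U$.
So a bundle is the same as a nonempty separated presheaf \cite[Fact 2]{kis16}.
It is \emph{no-signalling} if every restriction $E_V \to E_U$, for $U \subseteq V \in \C$, is onto.
A \emph{map} of bundles is a simplicial map commuting with the projections.
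A \emph{section over} a subcomplex $H \subseteq \C$ is a map of bundles $H \to E$.

\begin{definition}[cf.\ \cite{AB11,BDEKM22}]
An \emph{empirical model} $e$ on $\C$ consists of standard Borel spaces $O_x$ and probability measures $e_U$ on $O_U = \prod_{x \in U} O_x$, for $U \in \C$, such that $e_U$ is the marginal of $e_V$ whenever $U \subseteq V$.
It is \emph{finite} if each $O_x$ is finite, and \emph{discrete} if each $e_U$ is concentrated on a countable set.
It is \emph{quantum} if there are a unit vector $\psi$ in a Hilbert space and projection-valued measures $P_x$ on $O_x$, commuting within each context, such that for all Borel sets $B_x$,
\[
e_U\Bigl(\prod_{x \in U} B_x\Bigr) = \Bigl\langle \psi, \prod_{x \in U} P_x(B_x)\, \psi \Bigr\rangle .
\]
\end{definition}

By a \emph{bundle of outcomes} of $e$ we mean a bundle $S$ with $S_x = O_x$ for all $x$.
The \emph{support} of a discrete model is the bundle of tuples of positive probability; it is no-signalling.

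\subsection{Holes and Spirals}

A \emph{hole} of a complex is an induced subcomplex $H$ that is either a cycle graph on $n \geq 4$ vertices or a \emph{hollow simplex}, i.e.\ the family of proper subsets of a set of $n \geq 3$ vertices.
A complex is \emph{acyclic} if it has no hole.
Equivalently, its graph of edges is chordal and every clique is a simplex.

List the vertices of a hole as $v_i$, $i \in \ZZ/n$, in cyclic order if it is a cycle.
Put $D_i = \{ v_i \}$ for a cycle, and $D_i = |H| \setminus \{ v_i, v_{i+1} \}$ for a hollow simplex.
In both cases the sets $F_i = D_{i-1} \cup D_i$ are the $n$ maximal simplices of $H$.
For $k \geq 1$, a \emph{$k$-circuit} in a bundle is a sequence $(s_j)_{j \in \ZZ/kn}$ of simplices, with $s_j$ over $F_j$, such that $s_j$ and $s_{j+1}$ agree on $D_j$; the indices of $F$ and $D$ are read modulo $n$.
A section over $H$ gives a $1$-circuit.
The following ``spiral'' models are a variant of the Tseitin-style construction of \cite{AK20}.

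\begin{fact}\label{fact:spiral}
Let $H$ be a hole of a complex $B$, and let $m \geq 2$.
There is a finite empirical model on $B$, uniform at each vertex, whose support has no $k$-circuit unless $m$ divides $k$.
In particular, its support has no section over $H$.
\end{fact}

For quantum models we use an approximate substitute.

\begin{lemma}\label{lem:quantum}
Let $H$ be a cycle, not necessarily induced, in a triangle-free graph $B$, and let $\varepsilon > 0$.
There are a finite quantum model $f$ on $B$ and a bundle of outcomes $Z$ such that $f_t(Z_t) \geq 1 - \varepsilon$ for all $t \in B$ and $Z$ has no section over $H$.
\end{lemma}

The lemma asks for commutation along every edge of $B$, while only the edges of $H$ may be used to reach a contradiction.
We prove it by violating a suitable Bell inequality and amplifying the violation by repetition.
The amplification is a familiar device (cf.\ \cite{MV14}).

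\subsection{Untangled Models}

\begin{definition}
A \emph{tangle} is a bundle over $\C$ that has finitely many vertices and admits no map to an acyclic bundle over $\C$.
A bundle is \emph{untangled} if no tangle maps to it.
\end{definition}

So every finite subcomplex of an untangled bundle maps to an acyclic bundle.
Over a graph, a closed walk that cannot be contracted is an example of a tangle, however much it backtracks.
A given tangle can be excluded with finitely many outcomes.

\begin{lemma}\label{lem:exclude}
Let $K$ be a tangle over $\C$.
\begin{enumerate}
\item[(i)] There is a finite empirical model on $\C$ whose support is a bundle of outcomes that receives no map from $K$.
\item[(ii)] If $\C$ is a triangle-free graph and $\varepsilon > 0$, there are a finite quantum model $e$ on $\C$ and a bundle of outcomes $S$ such that $e_U(S_U) \geq 1 - \varepsilon$ for all $U \in \C$ and $S$ receives no map from $K$.
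\end{enumerate}
\end{lemma}

The idea is to use the outcomes of one experiment as the measurement settings of the next.
The second experiment obstructs a hole in each image of $K$.
So an image that survives must identify fewer vertices or span fewer simplices, and this can happen only finitely often.
Running all the resulting experiments side by side gives

\begin{theorem}\label{thm:universal}
\leavevmode
\begin{enumerate}
\item[(i)] Every complex $\C$ has an untangled no-signalling bundle.
\item[(ii)] If $X$ is countable, there are an empirical model $e$ on $\C$ with compact metrizable outcome spaces and an untangled bundle of outcomes $E$ such that each $E_U$ is $\sigma$-compact and $e_U(E_U) = 1$.
\item[(iii)] If moreover $\C$ is a triangle-free graph, then $e$ in \textup{(ii)} can be chosen quantum.
\end{enumerate}
\end{theorem}

\section{Contextual Logics}\label{sec:logic}

After recalling inchworm logic, we show that it coincides with ordinary inference once the variables are replaced by the vertices of an untangled bundle.

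\subsection{The Inchworm}

Let $\LL$ be a many-sorted language in which each $x \in X$ has a type.
Let $\TT$ be a regular, coherent or classical first-order theory in $\LL$ (see \cite[D1]{joh02}).
Regular formulas are built from atomic ones by $\top$, $\wedge$ and $\exists$, and a regular theory is axiomatized by sequents between them.
Coherent formulas may also use $\bot$ and $\vee$.

For a set $Y$ of typed variables, $\Delta \vdash_Y \varphi$ means that $\TT$ derives $\varphi$ from finitely many members of $\Delta$ in a finite context contained in $Y$.
(The subscript matters only if types may be empty.)
Besides the structural rules and those for $\top$, $\wedge$ and the introduction of $\exists$, we use:
\begin{itemize}
\item[(S)] If $\Delta \vdash_Y \varphi$ and $h : Y \to Y'$ preserves types, then $h\Delta \vdash_{Y'} h\varphi$.
\item[(E)] If $\Delta, \chi \vdash_{Y \cup \{ y \}} \varphi$, where $y \notin Y$ is not free in $\Delta$ or $\varphi$, then $\Delta, \exists y\, \chi \vdash_Y \varphi$.
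\end{itemize}

Write $\Phi_U$ for the set of formulas with free variables in $U$, and put $\Phi_\C = \bigcup_{U \in \C} \Phi_U$ and $\Gamma_U = \Gamma \cap \Phi_U$.
The following restates \cite[Definition 5]{kis16}.

\begin{definition}
A set $\Gamma \subseteq \Phi_\C$ is \emph{closed} if it contains every $\varphi \in \Phi_U$ with $U \in \C$ and $\Gamma_U \vdash_U \varphi$.
Write $\Gamma^\ast$ for the least closed superset of $\Gamma$.
The \emph{inchworm entailment} $\Gamma \vdash_\C \varphi$ holds if $\varphi \in \Gamma^\ast$.
\end{definition}

\subsection{Local Inference as Global Inference}

Given a bundle $E$, regard each vertex $v$ as a variable of the same type as $\pi(v)$.
For $\varphi \in \Phi_U$ and $s \in E_U$, let $\varphi(s)$ be the result of replacing each $x \in U$ by the vertex of $s$ above it.
Put
\[
\Gamma^E = \{\, \varphi(s) \mid U \in \C,\ \varphi \in \Gamma_U,\ s \in E_U \,\} .
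\]

\begin{lemma}\label{lem:unfold}
Let $E$ be untangled and let $\Gamma$ be closed.
Then, for all $U \in \C$, $\varphi \in \Phi_U$ and $s \in E_U$,
\[
\Gamma^E \vdash_{|E|} \varphi(s) \quad \text{iff} \quad \varphi \in \Gamma .
\]
\end{lemma}

The derivation on the left is under no restriction of context.
This lets us apply the model theory of ordinary logic to the inchworm.

\section{Contextual Semantics in Sets and Hilbert Spaces}\label{sec:semantics}

We now interpret the vertices of the bundles of Theorem~\ref{thm:universal} in models of $\TT$, first as bare sets and then together with their probabilities.

\subsection{Completeness without Finiteness}

Let $M$ be a model of $\TT$ in $\Sets$.
Write $M_x$ for the set interpreting the type of $x$, and $\Scott{\varphi}_U \subseteq \prod_{x \in U} M_x$ for the set defined by $\varphi$.
A \emph{no-signalling model in $M$} is a no-signalling bundle $A$ with $A_x \subseteq M_x$.
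(The empty presheaf satisfies every formula, so it may be ignored.)
We write $A \vDash \varphi$ if $A_U \subseteq \Scott{\varphi}_U$.
By no-signalling, this does not depend on the choice of $U \in \C$ with $\varphi \in \Phi_U$.
Hence the formulas satisfied by $A$ form a closed set, which is soundness.

Call a class of models of $\TT$ \emph{strongly complete} if, whenever $\Delta \nvdash_Y \varphi$, some assignment of $Y$ in a member of the class satisfies $\Delta$ but not $\varphi$.
Here $\Delta$ and $Y$ may be infinite.

\begin{lemma}\label{lem:transfer}
Let $\mathcal{M}$ be a strongly complete class of models of $\TT$.
Then $\Gamma \vdash_\C \varphi$ iff every no-signalling model of $\Gamma$ in a member of $\mathcal{M}$ satisfies $\varphi$.
\end{lemma}

\begin{theorem}\label{thm:sets}
Let $\TT$ be any regular, coherent or classical theory, let $\C$ be any complex, and let $\Gamma \cup \{ \varphi \} \subseteq \Phi_\C$.
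Then $\Gamma \vdash_\C \varphi$ iff every no-signalling model of $\Gamma$, in every model of $\TT$ in $\Sets$, satisfies $\varphi$.
If $\TT$ is regular, a single such model satisfies exactly the formulas in $\Gamma^\ast$.
\end{theorem}

Since $\Sets$ is regular and soundness holds in every regular category \cite[Theorem 19]{kis16}, it follows that \cite[Theorem 25]{kis16} is true with (F) deleted.
The model of $\TT$ must be allowed to vary.
E.g., the specification in \cite[Example 26]{kis16} has no nonempty model in the standard integers, and Theorem~\ref{thm:sets} supplies a nonstandard one.

\subsection{Probabilistic and Quantum Completeness}

A \emph{Borel model} of $\TT$ is a model $M$ whose types are standard Borel spaces, whose functions are Borel, and in which every formula defines a Borel set.
An \emph{empirical model in $M$} is an empirical model $e$ with $O_x = M_x$.
We write $e \vDash \varphi$ if $e_U(\Scott{\varphi}_U) = 1$.
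Again this does not depend on $U$.
As each inference has finitely many premises, inchworm logic is sound for these models.

\begin{theorem}\label{thm:main}
Let $X$ and $\LL$ be countable, and let $\TT$ be a regular theory in logic without equality.
For every $\Gamma \subseteq \Phi_\C$ there are a Borel model $M$ of $\TT$ and an empirical model $e$ in $M$ such that, for all $U \in \C$ and $\varphi \in \Phi_U$,
\[
e_U(\Scott{\varphi}_U) =
\begin{cases}
1 & \text{if } \Gamma \vdash_\C \varphi , \\
0 & \text{otherwise.}
\end{cases}
\]
If $\C$ is a triangle-free graph, $e$ can be chosen quantum.
Hence inchworm logic is sound and complete for empirical models, and on triangle-free graphs for quantum models.
\end{theorem}

The experiment behind $e$ is that of Theorem~\ref{thm:universal}.
It depends only on $\C$, while $\TT$ and $\Gamma$ determine how its outcomes are interpreted.
The theorem also covers theories with equality if $=$ may be interpreted by a Borel congruence, because the congruence axioms are regular.

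\begin{example}
On the Bell square, let $\Gamma$ consist of
\[
a_1 < b_1 , \qquad b_1 < a_2 , \qquad a_2 < b_2 , \qquad b_2 < a_1 .
\]
Let $\TT$ say that $<$ is transitive and that $z < z \vdash q$, for a propositional letter $q$.
The integers, with $q$ false and all increasing pairs admitted on each of the four edges, show that $\Gamma \nvdash_\C q$.
So there is a quantum experiment, with outcomes in a Borel strict partial order, in which each of the four inequalities holds with certainty.
Compare \cite{ZRGW10}, where a similar paradox for linearly ordered outcomes is approached in the limit.
\end{example}

\subsection{Limits of Completeness}

The models above may have infinitely many outcomes and continuous distributions.
This is unavoidable on every complex that supports contextuality, and adding finitary rules would not help.

\begin{theorem}\label{thm:discrete}
If $\C$ is acyclic, the countermodels in Theorem~\ref{thm:sets} can be chosen with one outcome for each variable.
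If $\C$ is not acyclic, there are a countable regular theory without equality, a set $\Gamma$ and a sentence $q$ such that
\begin{enumerate}
\item[(i)] $q$ holds in every no-signalling model $A$ of $\Gamma$ with all $A_x$ finite, and in every discrete empirical model of $\Gamma$;
\item[(ii)] every finite subset of $\Gamma$ has a finite empirical model in which $q$ fails.
\end{enumerate}
In that case no finitary logic is sound and complete for either class in \textup{(i)}.
\end{theorem}

Among graphs, the quantum part of Theorem~\ref{thm:main} has exactly the right range, since a triangle in a graph is a hollow simplex.

\begin{fact}\label{fact:specker}
If some hole of $\C$ is a hollow simplex, then for some countable regular theory without equality, inchworm logic is incomplete for quantum models on $\C$.
\end{fact}

Finally, neither restriction on the vocabulary of Theorem~\ref{thm:main} can be lifted.
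For disjunction this is the known gap between possibilities and probabilities \cite{abr13,BHKPV25}.

\begin{example}
On the Bell square with Boolean values, take $a_1 \leq b_1$, $b_1 \leq a_2$, $a_2 \leq b_2$ and $b_2 \leq a_1$, where $x \leq y$ stands for $x = 0 \vee y = 1$.
(Here ``${=}\,0$'' and ``${=}\,1$'' may be any two predicates that the theory declares complementary.)
In an empirical model the four expectations must coincide, so $b_1 \leq a_1$ holds almost surely.
The no-signalling model that admits all three increasing pairs on each edge refutes $b_1 \leq a_1$.
\end{example}

For equality the obstruction comes from exchangeability.

\begin{fact}\label{fact:equality}
Let $\C$ be the Bell scenario with two measurements for Alice and three for Bob.
If $=$ must be interpreted as identity, inchworm logic is incomplete for empirical models on $\C$, even for the empty regular theory and finite $\Gamma$.
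\end{fact}

\section{Conclusion}

Inchworm logic is complete for no-signalling presheaves of sets, with no finiteness assumption on the theory.
In the vocabulary $\top$, $\wedge$, $\exists$ it is also the logic of almost sure truth in probabilistic models and, on triangle-free graphs, in quantum models.

We have not settled quantum completeness for complexes of higher dimension, such as Bell scenarios with three or more parties.
By Fact~\ref{fact:specker} it is necessary that every clique be a context, and we do not know whether this is sufficient.
The missing step is Lemma~\ref{lem:exclude}(ii) for such complexes; the proofs that rely on that lemma make no further use of dimension.

\appendix

\section{Proofs}

\begin{proof}[Proof of Fact~\ref{fact:spiral}]
An outcome at a vertex $v$ is a function $y_v : \{\, i \mid v \in D_i \,\} \to \ZZ/m$.
So vertices outside $H$ have one outcome.
For a tuple $y$ of outcomes defined on $D_i$, put $\sigma_i(y) = \sum_{v \in D_i} y_v(i)$.

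Let $s \in B$.
As $H$ is induced, $s \cap |H|$ is a simplex of $H$.
If it is $F_i$, let $e_s$ be uniform on the solutions of
\begin{equation}\label{eq:spiral}
\sigma_i(y) - \sigma_{i-1}(y) =
\begin{cases} 1 & \text{if } i = 0 , \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
If it is none of the $F_i$, let $e_s$ be uniform on all tuples.
Every $v \in F_i$ has a coordinate that occurs in \eqref{eq:spiral} with coefficient $\pm 1$.
So the marginal on a subset of $s$ that omits a vertex of $F_i$ is uniform, and $e$ is an empirical model.
It is uniform at each vertex because $|F_i| \geq 2$.

Now sum \eqref{eq:spiral} along a $k$-circuit in the support.
The left sides cancel, because $\sigma_j(s_j) = \sigma_j(s_{j+1})$, and the right sides add up to $k$.
Thus $k = 0$ in $\ZZ/m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quantum}]
Let $\ell \geq 4$ be the length of $H$.

\emph{An inequality.}
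For $\alpha, \beta \in \ZZ/2\ell$, let $d(\alpha, \beta)$ be $1$ if $\beta - \alpha = 1$, be $-1$ if $\beta - \alpha = -1$, and be $0$ otherwise.
Call the pair \emph{bad} if $\beta - \alpha \notin \{ 0, 1, -1 \}$.
Let $g(\alpha, \beta)$ be $-\ell$ on bad pairs and $d(\alpha, \beta)$ on the others.
Every sequence $(\alpha_j)_{j \in \ZZ/\ell}$ satisfies
\begin{equation}\label{eq:bell}
\sum_{j} g(\alpha_j, \alpha_{j+1}) \leq 0 .
\end{equation}
This is clear if some pair is bad.
Otherwise the sum is a multiple of $2\ell$ of absolute value at most $\ell$, and so is zero.

\emph{A model on the square.}
Let $I$ and $J$ be the sets of even and of odd residues modulo $2\ell$.
Put $\eta = \ell^{-3}$ and
\[
\psi = W^{-1/2} \sum_{\alpha \in I,\, \beta \in J} \bigl( d(\alpha, \beta) + \eta \bigr)\, |\alpha\rangle \otimes |\beta\rangle \ \in\ \mathbb{C}^I \otimes \mathbb{C}^J ,
\]
where $W$ normalizes $\psi$.
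In each factor, let $R$ be the reflection that negates the all-ones vector and fixes its orthogonal complement.
Let $a_+$ and $a_-$ measure the first factor in the bases $(|\alpha\rangle)$ and $(R|\alpha\rangle)$, with outcome $\alpha$.
Define $b_+$ and $b_-$ likewise on the second factor.

The rows and columns of the $I \times J$ matrix $d$ sum to zero.
So each of $R \otimes 1$ and $1 \otimes R$ fixes the $d$-part of $\psi$ and negates the $\eta$-part.
For signs $\sigma, \tau$, the context $\{ a_\sigma, b_\tau \}$ therefore yields $(\alpha, \beta)$ with probability
\[
\bigl( d(\alpha, \beta) + \sigma\tau\eta \bigr)^2 / W .
\]
Hence $d(\alpha, \beta)$ has mean $\sigma\tau c$, where $c = 4\ell\eta / W$, and a bad pair has probability at most $\ell^2 \eta^2 / W$.
Since $d$ is antisymmetric, it has mean $c$ along each edge of the directed square
\[
a_+ \to b_+ \to a_- \to b_- \to a_+ ,
\]
and mean $-c$ along each reversed edge.

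\emph{A model on $B$.}
Orient $H$, and pick an edge $u \to v$ of it.
Assign $a_+$ to $u$, $b_+$ to $v$, $a_-$ to the other neighbours of $v$ in $B$, and $b_-$ to all remaining vertices.
As $B$ is triangle-free, the neighbours of $u$ other than $v$ receive $b_-$.
So adjacent vertices of $B$ receive equal or adjacent vertices of the square, and we obtain a finite quantum model on $B$.
On an edge whose ends receive the same measurement the outcomes coincide, and $g = 0$.

The image of $H$ is a closed walk in the square that crosses the edge $\{ a_+, b_+ \}$ exactly once, forwards.
So it crosses each of the four edges once more forwards than backwards.
Writing $\mu_t$ for the mean of $g$ on the directed edge $t$ of $H$, we get
\[
\mu := \sum_t \mu_t \ \geq\ 4c - \ell \cdot \ell \cdot \ell^2 \eta^2 / W \ =\ 15\,\ell\eta / W \ >\ 0 .
\]

\emph{Amplification.}
Let $f$ be the tensor product of $N$ copies of this model.
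For an edge $t$ of $H$, let $Z_t$ consist of the joint outcomes for which the average of $g$ over the $N$ copies exceeds $\mu_t - \mu / \ell$.
For all other $t \in B$, let $Z_t$ contain every joint outcome.
By the weak law of large numbers, $f_t(Z_t) \geq 1 - \varepsilon$ for large $N$.
In a section of $Z$ over $H$, the $\ell$ averages would have a positive sum, contradicting \eqref{eq:bell}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exclude}]
We treat both parts together, constructing finite models $e^n$ with bundles of outcomes $S^n$.
In case (i), $S^n$ is the support of $e^n$.
In case (ii), $e^n$ is quantum and $e^n_U(S^n_U) \geq 1 - (1 - 2^{-n})\varepsilon$.
Start with the model $e^0$ that has one outcome for each variable, and $S^0 = \C$.

Suppose $e^n$ and $S^n$ are given.
There are finitely many maps $h : K \to S^n$, and if there are none we are done.
Since $K$ is a tangle, the subcomplex of $S^n$ induced on $h(|K|)$ has a hole $H_h$.
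It is also a hole of $S^n$.

In case (i) let $B = S^n$.
In case (ii) let $B$ be the bundle of all joint outcomes of $e^n$, so that $B_U = \prod_{x \in U} S^n_x$.
Then $B$ is a triangle-free graph, because a triangle would project to a triangle in $\C$, and so $H_h$ is a cycle in $B$.
Apply Fact~\ref{fact:spiral} in case (i), or Lemma~\ref{lem:quantum} in case (ii), to each $H_h$ in $B$.
Take the independent product over all $h$.
This gives a finite model $f$ on $B$ with a bundle of outcomes $Z$ that has no section over any $H_h$.
In case (i), $Z$ is the support of $f$.
In case (ii), $f$ is quantum, and by choosing the errors small enough we have $f_s(Z_s) \geq 1 - 2^{-n-1}\varepsilon$ for all $s \in B$.

An outcome of $e^{n+1}$ at $x$ is a pair consisting of some $v \in B_x$ and an outcome of $f$ at $v$.
Put
\[
e^{n+1}_U(s, y) = e^n_U(s)\, f_s(y) \quad (s \in B_U) , \qquad
S^{n+1}_U = \{\, (s, y) \mid s \in S^n_U ,\ y \in Z_s \,\} ,
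\]
and give all other tuples probability zero.
The marginal at a tuple $(s', y')$ over $U' \subseteq U$ is found by summing first over $y$, which turns $f_s(y)$ into $f_{s'}(y')$, and then over $s$, which turns $e^n_U(s)$ into $e^n_{U'}(s')$.
So $e^{n+1}$ is an empirical model, and $S^{n+1}$ is its support or has the required probability, according to the case.

In case (ii), let $P_x$ and $Q_v$ be the measurements realizing $e^n$ and $f$.
Then $e^{n+1}$ is realized on the tensor product of the two states by the projections $P_x(v) \otimes Q_v(y)$.
These commute for adjacent $x$ and $x'$, because every $v \in B_x$ is adjacent in $B$ to every $v' \in B_{x'}$.

It remains to show that the construction stops.
For a map $h$ out of $K$, let $r(h)$ be the number of pairs of vertices that $h$ identifies, plus the number of subsets of $|K|$ whose image is a simplex.
Let $h' : K \to S^{n+1}$, and let $h$ be its composite with the projection $S^{n+1} \to S^n$.
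Every pair or subset counted for $h'$ is counted for $h$, so $r(h') \leq r(h)$.
Suppose equality holds.
Then $h(w) \mapsto h'(w)$ is well defined, and it sends every simplex of $H_h$ to a simplex of $S^{n+1}$.
Its second component is a section of $Z$ over $H_h$, which is impossible.
So $r(h') < r(h)$.
Hence, if $\pi$ is the projection of $K$ to $\C = S^0$, no map $K \to S^n$ can exist for $n > r(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
If there are no tangles, take the model with one outcome for each variable.
Otherwise note that the tangles form a set up to isomorphism, and that this set is countable if $X$ is.

(i)
For each tangle $K$, let $S^K$ be the support given by Lemma~\ref{lem:exclude}(i), and put $E_U = \prod_K S^K_U$.
A product of surjections is onto, so $E$ is no-signalling.
No tangle $K$ maps to $E$, because $E$ maps to $S^K$.

(ii), (iii)
List the tangles as $K_1, K_2, \ldots$, each one infinitely often.
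Lemma~\ref{lem:exclude} gives finite models $e^j$, quantum in case (iii), and bundles of outcomes $S^j$ such that $e^j_U(S^j_U) \geq 1 - 2^{-j}$ and $K_j$ does not map to $S^j$.
Let $O_x = \prod_j S^j_x$, let $e_U$ be the product of the measures $e^j_U$, and put
\[
E_U = \{\, (s^j)_j \in O_U \mid s^j \in S^j_U \text{ for all but finitely many } j \,\} .
\]
This is a bundle of outcomes.
Each $E_U$ is a countable union of closed subsets of the compact space $O_U$, and $e_U(E_U) = 1$ by the Borel--Cantelli lemma.
A tangle $K$ has finitely many simplices, so a map $K \to E$ would give maps $K \to S^j$ for all large $j$.
This is impossible, as $K = K_j$ for infinitely many $j$.

In case (iii), form the infinite tensor product of the Hilbert spaces with respect to the states $\psi^j$, and put $\psi = \bigotimes_j \psi^j$.
For each $x$, finite tensor products of the given projections define a representation of the locally constant functions on $O_x$, and hence of $C(O_x)$.
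By the spectral theorem it comes from a projection-valued measure $P_x$, whose values lie in the von Neumann algebra generated by those projections.
So the $P_x$ commute within each context.
Their joint distribution in $\psi$ agrees with $e_U$ on cylinder sets, and therefore equals $e_U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unfold}]
The ``if'' part is trivial.
Suppose $\Gamma^E \vdash_{|E|} \varphi(s)$.
The derivation involves finitely many vertices and simplices, so $\Gamma^K \vdash_{|K|} \varphi(s)$ for a finite subcomplex $K \subseteq E$ containing $s$.
As $E$ is untangled, there is a map $h$ from $K$ to an acyclic bundle $T$.
Passing to the subcomplex induced on the image, we may assume that $T$ is finite.
By (S), $\Gamma^T \vdash_{|T|} \varphi(h(s))$.

So it suffices to show that, for finite acyclic $T$ and $s \in T_U$, $\Gamma^T \vdash_{|T|} \varphi(s)$ implies $\varphi \in \Gamma$.
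We use induction on the number of vertices.

If $|T|$ is itself a simplex, say over $V$, then every premise has the form $\chi(|T|)$ with $\chi \in \Gamma_V$.
Renaming variables along $\pi$ gives $\Gamma_V \vdash_V \varphi$, and so $\varphi \in \Gamma$.

Otherwise the graph of $T$ is chordal and not complete.
By Dirac's theorem \cite{dir61}, such a graph has two non-adjacent vertices each of whose neighbourhoods is a clique.
One of the two, say $v$, lies outside $s$.
Together with its neighbours it forms a simplex $t$, which contains every simplex that contains $v$.
Let $t$ lie over $V$, and put $x = \pi(v)$.

Conjoin the finitely many premises used in the derivation that come from simplices containing $v$.
As $\Gamma$ is closed, the result is $\chi(t)$ for some $\chi \in \Gamma_V$; take $\chi = \top$ if there are no such premises.
The variable $v$ is not free in the other premises or in $\varphi(s)$.
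By (E), we may remove $v$ from the context and replace $\chi(t)$ by
\[
\exists v\, \chi(t) = (\exists x\, \chi)(t \setminus \{ v \}) .
\]
Since $\chi \vdash_V \exists x\, \chi$, we have $\exists x\, \chi \in \Gamma_{V \setminus \{ x \}}$.
Thus $\Gamma^{T'} \vdash_{|T'|} \varphi(s)$, where $T'$ is the acyclic complex induced on $|T| \setminus \{ v \}$.
The induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
The ``only if'' part is soundness.
Let $\varphi \in \Phi_U \setminus \Gamma^\ast$ with $U \in \C$.
Take an untangled no-signalling bundle $E$ from Theorem~\ref{thm:universal}(i).
As $E_U \to E_\varnothing$ is onto, there is some $s \in E_U$.
By Lemma~\ref{lem:unfold}, $(\Gamma^\ast)^E \nvdash_{|E|} \varphi(s)$.
So some assignment $\alpha$ of $|E|$ in some $M \in \mathcal{M}$ satisfies $(\Gamma^\ast)^E$ but not $\varphi(s)$.

Let $A_V \subseteq \prod_{x \in V} M_x$ be the image of $E_V$ under $\alpha$, applied to each coordinate.
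The maps $E_V \to A_V$ are onto and commute with restrictions, so $A$ is no-signalling.
It satisfies $\Gamma^\ast$, and the image of $s$ shows that it does not satisfy $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
In each of the three logics, a sequent is derivable from a theory if it holds in all models of that theory in $\Sets$ (see \cite[D1.5]{joh02}).
Treating $Y$ as a set of new constants and $\Delta$ as a set of new axioms, we see that the class of all such models of $\TT$ is strongly complete.
So Lemma~\ref{lem:transfer} gives the first claim.

If $\TT$ is regular, choose a countermodel $A^\varphi$ in $M^\varphi$ for each $\varphi \in \Phi_\C \setminus \Gamma^\ast$.
A regular formula holds of a tuple in a product iff it holds in every coordinate.
So $\prod_\varphi M^\varphi$ is a model of $\TT$, and $\prod_\varphi A^\varphi$ is a no-signalling model of $\Gamma^\ast$ in it.
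It satisfies no $\varphi \notin \Gamma^\ast$, because it projects onto $A^\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We carry out Henkin's construction over the bundle $E$ of Theorem~\ref{thm:universal}(ii) or (iii), keeping track of topology.
In this proof a \emph{space} is a $\sigma$-compact metrizable space; such a space is standard Borel.
Spaces are closed under finite products and countable sums.
Their $\sigma$-compact subsets are closed under countable unions, finite intersections, and images and preimages along continuous maps of spaces.

Let $Y$ be a set of variables such that those of each type form a space.
Call a set $\Delta$ of formulas over $Y$ \emph{tame} if it is a countable union of pieces $\{\, \chi(\bar{y}) \mid \bar{y} \in D \,\}$, where $\chi$ is a formula and $D$ is a $\sigma$-compact set of tuples.

\emph{Claim.}
If $\Delta$ is tame, then $[\theta] = \{\, \bar{y} \mid \Delta \vdash_Y \theta(\bar{y}) \,\}$ is $\sigma$-compact for every formula $\theta(\bar{z})$.

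Indeed, by (S), $\bar{y} \in [\theta]$ iff there are
\begin{itemize}
\item pieces $(\chi_1, D_1), \ldots, (\chi_k, D_k)$ of $\Delta$,
\item a derivable sequent $\chi_1(\bar{u}_1), \ldots, \chi_k(\bar{u}_k) \vdash_{\bar{u}} \theta(\bar{u}_0)$, where $\bar{u}$ is a finite list of variables and the $\bar{u}_i$ are tuples of its members, and
\item a type-preserving map $\beta : \bar{u} \to Y$ with $\beta(\bar{u}_i) \in D_i$ for $i \geq 1$ and $\beta(\bar{u}_0) = \bar{y}$.
\end{itemize}
Up to renaming there are countably many choices for the first two items.
For each choice, the maps $\beta$ with all $\beta(\bar{u}_i) \in D_i$ form a $\sigma$-compact set, and so does its image under $\beta \mapsto \beta(\bar{u}_0)$.
This proves the claim.

Let $Y_0 = |E|$ be the sum of the spaces $O_x$, and let $\Delta_0 = (\Gamma^\ast)^E$, which is tame.
Given $Y_n$ and a tame $\Delta_n$, form $Y_{n+1}$ and $\Delta_{n+1}$ as follows.
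For each of the countably many formulas $\chi(\bar{z}, z)$, add a new summand $\{ w_{\chi, \bar{y}} \}$ of variables of the type of $z$, homeomorphic to the space $[\exists z\, \chi]$ of tuples $\bar{y}$ computed from $\Delta_n$.
Add also the formulas $\chi(\bar{y}, w_{\chi, \bar{y}})$.
Then $\Delta_{n+1}$ is tame.

Moreover, $\Delta_{n+1}$ entails no new formula over $Y_n$.
A derivation uses finitely many new variables, and each is free only in its own new premise, which we may assume to be among those used.
By (E), the variable can be removed and the premise replaced by $\exists z\, \chi(\bar{y}, z)$, which follows from $\Delta_n$.

Let $Y = \bigcup_n Y_n$, topologized as the sum of all the summands, and let $\Delta = \bigcup_n \Delta_n$, which is tame.
Let $M$ consist of the terms over $Y$, with function symbols acting formally.
Let $R(\bar{t})$ hold in $M$ iff $\Delta \vdash_Y R(\bar{t})$.
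By induction on regular formulas $\theta$,
\begin{equation}\label{eq:truth}
M \vDash \theta(\bar{t}) \quad \text{iff} \quad \Delta \vdash_Y \theta(\bar{t}) .
\end{equation}
The atomic case is the definition, as there is no equality, and $\top$ and $\wedge$ are immediate.
For $\exists$, one direction is the introduction rule.
For the other, a derivable existential formula is derivable at some stage $n$, and it receives a witness at stage $n + 1$.
By \eqref{eq:truth}, $M$ is a model of $\TT$.

A term is determined by its shape and the tuple of variables at its leaves.
There are countably many shapes, so the terms of each type form a space, namely a countable sum of finite products of spaces.
The function symbols are continuous.
By \eqref{eq:truth} and the claim, applied to one tuple of shapes at a time, every formula defines a $\sigma$-compact set.
So $M$ is a Borel model.

Push $e$ forward along the inclusions $O_x \subseteq M_x$, and in the quantum case do the same with the measures $P_x$.
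For every $s \in E_U$ and $\varphi \in \Phi_U$,
\[
M \vDash \varphi(s) \quad \text{iff} \quad \Delta_0 \vdash_{Y_0} \varphi(s) \quad \text{iff} \quad \varphi \in \Gamma^\ast .
\]
The first equivalence is by \eqref{eq:truth} and conservativity, and the second by Lemma~\ref{lem:unfold}.
Since $e_U(E_U) = 1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
If $\C$ is acyclic there are no tangles, and we may take $E = \C$ in the proof of Lemma~\ref{lem:transfer}.

Otherwise fix a hole $H$, with its sets $D_i$ and $F_i$ for $i \in \ZZ/n$.
The language has one type, propositional letters $q, p_1, p_2, \ldots$, and predicates $R_i$ whose places are indexed by $F_i$.
For each $k \geq 1$ the theory has the axiom
\[
p_k \wedge \bigwedge_{j \in \ZZ/kn} R_j\bigl( (z_{j,v})_{v \in F_j} \bigr) \ \vdash\ q ,
\]
where $z_{j,v}$ and $z_{j+1,v}$ denote the same variable whenever $v \in D_j$, and only the identifications so generated are made.
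It says that $q$ holds if $p_k$ does and some $k$-circuit consists of tuples satisfying the $R_j$.
Let $\Gamma$ consist of all $p_k$ and all $R_i((x)_{x \in F_i})$.

(i)
It suffices to find a circuit.
In a no-signalling model $A$, choose $s_0 \in A_{F_0}$, and successively extend the restriction of $s_j$ to $D_j$ to some $s_{j+1} \in A_{F_{j+1}}$.
If $A_{F_0}$ is finite, two of $s_0, s_n, s_{2n}, \ldots$ coincide, and this gives a circuit.

In a discrete model $e$, draw $s_0$ from $e_{F_0}$, and draw $s_{j+1}$ from $e_{F_{j+1}}$ conditioned on agreeing with $s_j$ on $D_j$.
Since the marginals agree, each $s_j$ has law $e_{F_j}$.
Fix an atom $t$ of $e_{F_0}$.
The events $s_{jn} = t$ all have the same positive probability, so two of them occur together with positive probability.
This gives a circuit in the support.

(ii)
Given a finite $\Gamma_0 \subseteq \Gamma$, choose $m \geq 2$ greater than every $k$ with $p_k \in \Gamma_0$.
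Take the model of Fact~\ref{fact:spiral} on $\C$.
The union of its outcome sets is finite, and we let it interpret the type.
Let $R_i$ be the support over $F_i$, let $p_k$ hold iff $k < m$, and let $q$ be false.
The axioms hold because there is no $k$-circuit with $k < m$, and $\Gamma_0$ is satisfied.
The support is also a no-signalling countermodel with finite outcome sets.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:specker}]
Take the theory in the preceding proof for a hollow simplex $H$, and let $\Gamma_0$ consist of $p_1$ and the formulas $R_i((x)_{x \in F_i})$.
By Theorem~\ref{thm:discrete}(ii) and soundness, $\Gamma_0 \nvdash_\C q$.
Any two vertices of $H$ share a context.
So in a quantum model the measures $P_x$ for $x \in |H|$ commute pairwise, and they have a joint distribution with marginals $e_{F_i}$.
If the model satisfies $\Gamma_0$, almost every joint outcome satisfies all the $R_i$.
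This gives a $1$-circuit, and so $q$ holds.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:equality}]
Give all five variables the same type.
Take unary operations $\alpha, \beta$ on this type, a function $f$ from it to a second type, and a binary predicate $<$ on the second type.
Let $\Gamma$ consist of
\begin{gather*}
a_1 = b_1 , \quad a_1 = b_2 , \quad a_1 = b_3 , \quad a_2 = b_1 , \quad a_2 = \alpha b_2 , \quad a_2 = \beta b_3 , \\
f \beta a_1 = f a_1 , \qquad \alpha \beta a_1 = \alpha \alpha a_1 , \qquad f a_1 < f \alpha a_1 ,
\end{gather*}
and let $\varphi$ be $f \alpha a_1 < f a_1$.

Interpret the first type as the strictly increasing sequences of rationals, and the second as the ordered rationals.
Let $f$ return the first term of a sequence, $\alpha$ delete the first term, and $\beta$ delete the second.
On each edge admit all pairs satisfying its equation.
Since $\alpha$ and $\beta$ are onto, this is a no-signalling model of $\Gamma$.
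It refutes $\varphi$, so $\Gamma \nvdash_\C \varphi$.

Now take any empirical model of $\Gamma$.
By the first six formulas, all five variables have the same law $\mu$, and both $\alpha$ and $\beta$ preserve $\mu$.
Draw $\xi$ from $\mu$ and put $f_i = f \alpha^i \xi$.
For $j \geq 1$, replacing $\xi$ by $\beta \xi$ almost surely turns $(f_0, f_j)$ into $(f_0, f_{j+1})$.
Replacing $\xi$ by $\alpha \xi$ shifts all indices by one.
So all pairs $(f_i, f_j)$ with $i < j$ have the same law $\nu$.

We show that $\nu$ is symmetric, by the usual argument for Ryll-Nardzewski's theorem \cite{ryl57}.
Given a Borel set $B$, let $G_B$ and $G'_B$ be the averages of $1_B(f_i)$ over $0 \leq i < N$ and over $N \leq i < 2N$.
Expanding the square gives
\[
\mathbb{E}\,(G_B - G'_B)^2 = \tfrac{2}{N} \bigl( \Pr(f_0 \in B) - \nu(B \times B) \bigr) \leq \tfrac{2}{N} .
\]
For Borel sets $B$ and $C$ we have $\nu(B \times C) = \mathbb{E}\, G_B G'_C$ and $\nu(C \times B) = \mathbb{E}\, G'_B G_C$.
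These differ by at most $2\sqrt{2/N}$ for every $N$, so they are equal.
Thus $\nu$ is symmetric.
As $f_0 < f_1$ almost surely, also $f_1 < f_0$ almost surely, and the model satisfies $\varphi$.
\end{proof}

\end{document}
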